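\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\z}{\zeta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\ti}{\tilde}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent{\it #1}}

\begin{document}
\title[Holomorphic maps between Short $\C^2$'s]{Holomorphic maps between Short $\C^2$'s and local rigidity of H\'enon maps}
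\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $F$ be finite compositions of H\'enon maps, with forward Green's functions $G_H$ and $G_F$. We show that a holomorphic map between the Short $\C^2$'s $\{G_H<c\}$ and $\{G_F<c'\}$ either takes its values in one level set of $G_F$, or is a polynomial automorphism of $\C^2$ that conjugates an iterate of $H$ to an iterate of $F$. Neither injectivity nor properness is assumed. The reason is local: a holomorphic germ at a point of the forward Julia set that pulls back one Green current to a positive multiple of the other is already such an automorphism. We also find all biholomorphisms between punctured Short $\C^2$'s and between escaping sets. These results classify the domains and give their automorphism groups exactly.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A {\it Short} $\C^2$ is an increasing union of biholomorphic images of the ball whose Kobayashi metric is identically zero but which, unlike $\C^2$, carries a non-constant bounded plurisubharmonic function. Forn{\ae}ss \cite{F} discovered these domains and showed that H\'enon maps produce them. In this paper we study the holomorphic maps between any two examples of this kind.

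\medskip

By a {\it H\'enon map} we mean a composition
\begin{equation}\label{henon}
H=h_{m-1}\circ\cdots\circ h_0,\qquad h_k(x,y)=(y,\,p_k(y)-a_kx),
\end{equation}
where $a_k\neq0$ and $p_k$ is a monic polynomial of degree $d_k\ge2$ with no term of degree $d_k-1$. Its degree is $d=d_0\cdots d_{m-1}$, and it is {\it simple} if $m=1$. Every polynomial automorphism of $\C^2$ of positive entropy is polynomially conjugate to such a map \cite{FM}. The Green's function
\[
G_H=\lim_{n\to\infty}d^{-n}\log^+\|H^n\|
\]
is continuous and plurisubharmonic on $\C^2$. Its zero set $K^+$ consists of the points with bounded forward orbit, and it is pluriharmonic on the escaping set $U^+=\C^2\setminus K^+$; see \cite{BS, HOV}. The forward Julia set is $J^+=\pa K^+$. For $0<c<\infty$ and for an open interval $I\subset(0,\infty)$, put
\[
\Om_c(H)=\{G_H<c\},\qquad \Om_I(H)=\{G_H\in I\}.
\]
The domain $\Om_c$ is a Short $\C^2$. The domains $\Om_I$ include the {\it punctured} Short $\C^2$, namely $\Om_c'=\Om_c\setminus K^+$, as well as $U^+$ and the super-level sets of $G_H$.

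\medskip

For simple maps, Bera--Pal--Verma \cite{BPV} proved that
\[
\C\subseteq\Aut(\Om_c')\subseteq(\Z_{d-1}\ltimes\C)\times\Z_{d+1},
\]
that $\Aut(\Om_c)$ embeds in $\Aut(\Om_c')$, and that $\Om_c(H)\cong\Om_{c'}(H)$ exactly when $c'/c$ is a power of $d$. They built on the description of $U^+$ by Hubbard--Oberste-Vorth \cite{HOV} and on the work of Bousch \cite{Bo}. Bera--Verma \cite{BV} have since shown, for all H\'enon maps, that $\Aut(\Om_c)$ is a finite cyclic group of affine maps, and have described the automorphisms of $\C^2$ that preserve $K^+$. For simple maps, Mahima--Pal \cite{MP1, MP2} treated automorphisms of $\C^2$ that carry one set $K^+$ to another. They also computed $\Aut(\Om_c)$ and the subgroups of $\Aut(\Om_c')$ and $\Aut(U^+)$ that act trivially on the fundamental group. Biholomorphisms between the escaping sets of two simple maps of the same degree were studied by Bonnot--Radu--Tanase \cite{BRT} and Pal \cite{P}. Related global rigidity theorems are due to Lamy \cite{L} and Cantat--Dujardin \cite{CD1}.

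Here the two H\'enon maps will be arbitrary and the map between their Short $\C^2$'s will only be assumed holomorphic. Moreover, rigidity will be shown to hold already for germs at $J^+$.

\medskip

We first describe the maps that occur. Extend the sequence $h_k$ periodically, and put $H_k=h_{k-1}\circ\cdots\circ h_0$ and $D_k=d_0\cdots d_{k-1}$, with $H_0=\mathrm{id}$ and $D_0=1$. Let $F=g_{m'-1}\circ\cdots\circ g_0$ be a second H\'enon map, of degree $d'$, with $g_j(x,y)=(y,q_j(y)-b_jx)$ and $\deg q_j=d_j'$. Define $F_j$ and $D_j'$ in the same way. Suppose that $s\in\Z$ and $\al_k\in\C^*$ satisfy
\begin{equation}\label{rel}
\al_{k+1}\,p_k(y)=q_{k+s}(\al_ky),\qquad \al_{k+1}\,a_k=b_{k+s}\,\al_{k-1}
\end{equation}
for all large $k$. With $L_k(x,y)=(\al_{k-1}x,\al_ky)$, this says that $L_{k+1}\circ h_k=g_{k+s}\circ L_k$. Hence
\begin{equation}\label{std}
P=F_{k+s}^{-1}\circ L_k\circ H_k
\end{equation}
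is the same for all large $k$. We call $P$ a {\it standard map}, and write $\mathcal C(H,F)$ for the set of these.

\begin{prop}\label{conj}
A polynomial automorphism $P$ belongs to $\mathcal C(H,F)$ if and only if $P\circ H^M=F^N\circ P$ for some $M,N\ge1$. In that case $G_F\circ P=\la(P)G_H$, where $\la(P)=D_k/D'_{k+s}$ for large $k$.
\end{prop}

\begin{thm}\label{main}
Let $H,F$ be H\'enon maps and let $f:\Om_c(H)\to\Om_{c'}(F)$ be holomorphic. Then either $G_F\circ f$ is constant, or $f$ is the restriction of some $P\in\mathcal C(H,F)$ with $\la(P)c\le c'$.
\end{thm}

The first alternative cannot be omitted. The positive level sets of $G_F$ contain entire curves, and these may be composed with any holomorphic function on $\Om_c(H)$. Theorem \ref{main} will be deduced from a local statement.

\begin{thm}\label{local}
Let $H,F$ be H\'enon maps, let $W\subset\C^2$ be a domain that meets $J_H^+$, and let $f:W\to\C^2$ be holomorphic. Suppose that
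\[
dd^c(G_F\circ f)=\la\,dd^cG_H\quad\text{on }W
\]
for some $\la>0$. Then $f$ is the restriction of some $P\in\mathcal C(H,F)$ with $\la(P)=\la$.
\end{thm}

It is necessary that $W$ meet $J^+_H$, because $G_H$ is pluriharmonic elsewhere. The corresponding problem for rational maps of one variable, where algebraic correspondences replace automorphisms, is the subject of Dujardin--Favre--Gauthier \cite{DFG} and Ji--Xie \cite{JX}.

The proof of Theorem \ref{local} is elementary. Vectors in the kernel of $\pa G_H$ are contracted by $H_k$ at a doubly exponential rate on $U^+$. As a result, the Jacobian of a coordinate of $H_k$ and a suitable coordinate of $F_j\circ f$ is doubly exponentially small there. The sub-mean value inequality carries this estimate to $J^+$, where derivatives can change only exponentially. This forces $F_j\circ f\circ H_k^{-1}$ to be nearly diagonal, and then exactly so. The same idea shows that $J^+$ is nowhere a union of leaves of a local holomorphic foliation (Corollary \ref{nofol}). This answers a question of Dujardin \cite[Question 31]{Prob}; global foliations were ruled out by Cantat--Dujardin \cite{CD2}.

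\medskip

Once $K^+$ is removed, there are more maps. On $U^+$, consider the holomorphic form and vector field
\[
\om=2\,\pa G_H,\qquad X=2\Big(\frac{\pa G_H}{\pa y}\frac{\pa}{\pa x}-\frac{\pa G_H}{\pa x}\frac{\pa}{\pa y}\Big).
\]
The field $X$ is complete (see Section \ref{s:cover}). Its flow $\tau_t$, $t\in\C$, preserves $G_H$ and is the copy of $\C$ that appears in \cite{Bo, BPV}. This flow accounts for all the additional biholomorphisms.

\begin{thm}\label{shell}
Let $H,F$ be H\'enon maps and let $I,I'\subset(0,\infty)$ be open intervals. The biholomorphisms $\Om_I(H)\to\Om_{I'}(F)$ are exactly the maps $P\circ\tau_t$ with $t\in\C$, $P\in\mathcal C(H,F)$ and $I'=\la(P)I$.
\end{thm}

Let $\kappa$ be the greatest common divisor of the numbers $D_{k+2}-D_k$ and $iD_k$, where $0\le k<2m$ and $i$ runs over the integers for which $y^{d_k-i}$ occurs in $p_k$.

\begin{cor}\label{aut}
For every H\'enon map $H$ and every $c>0$,
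\[
\Aut(\Om_c)=\{(x,y)\mapsto(\al^{d_0}x,\al y):\al^\kappa=1\}\cong\Z_\kappa,
\]
\[
\Aut(\Om_c')\cong\C\rtimes\Z_\kappa,\qquad \Aut(U^+)\cong\C\rtimes(\Z_\kappa\rtimes\Z).
\]
\end{cor}

For simple maps the first formula is that of \cite{MP2}. There the whole group $\Aut(U^+)$ is in general only bounded from above and below.

\begin{cor}\label{class}
For H\'enon maps $H,F$ and $c,c'>0$, the following are equivalent:
\begin{itemize}
\item[(i)] $\Om_c(H)$ and $\Om_{c'}(F)$ are biholomorphic;
\item[(ii)] there is a surjective holomorphic map $\Om_c(H)\to\Om_{c'}(F)$;
\item[(iii)] $\Om'_c(H)$ and $\Om'_{c'}(F)$ are biholomorphic;
\item[(iv)] $c'=\la(P)c$ for some $P\in\mathcal C(H,F)$.
\end{itemize}
Also, $U_H^+$ and $U_F^+$ are biholomorphic if and only if $H$ and $F$ have polynomially conjugate positive iterates.
\end{cor}

\section{Estimates along an orbit and some consequences}\label{s:est}

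\noindent Throughout, $G=G_H$, and $C$ denotes a large constant that may change from line to line but does not depend on the indices $k,j$ or on the variable point. We define the bracket $\{\varphi,\psi\}$ by $d\varphi\wedge d\psi=\{\varphi,\psi\}\,dx\wedge dy$. Write $H_k=(y_{k-1},y_k)$ and $A_k=a_0\cdots a_{k-1}$. Then
\begin{equation}\label{rec}
y_{k+1}=p_k(y_k)-a_ky_{k-1},\qquad \{y_{k-1},y_k\}=A_k .
\end{equation}
Let $V^+=\{|y|>\max(|x|,R)\}$ with $R$ large. If $H_k(z)\in V^+$, then $y_{k+1}=y_k^{d_k}(1+O(1/|y_k|))$. Hence $|y_{k+1}|\ge2|y_k|$, the orbit stays in $V^+$, and
\begin{equation}\label{size}
\log|y_k|=D_kG(z)+O(1/|y_k|).
\end{equation}
If $H_k(z)\notin V^+$, then $|y_k|\le\max(|y_{k-1}|,R)$. Thus $z\in K^+$ exactly when its orbit never enters $V^+$, and $G=\lim D_k^{-1}\log^+|y_k|$. On $U^+$ this is a locally uniform limit of pluriharmonic functions, so
\begin{equation}\label{omega}
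\om=\lim_{k\to\infty}\frac{dy_k}{D_ky_k}.
\end{equation}

\begin{lem}\label{deriv}
For each compact set $E\subset\C^2$ there is a constant $C$ such that, for $z\in E$, $k\ge1$ and every tangent vector $\xi$ at $z$,
\begin{itemize}
\item[(i)] $|dy_k(\xi)|\le C^ke^{D_kG(z)}\|\xi\|$;
\item[(ii)] $|dy_k(\xi)|\le C^ke^{-D_{k+1}G(z)}\|\xi\|$ if $z\in K^+$, or if $z\in U^+$ and $\om(\xi)=0$.
\end{itemize}
\end{lem}

\begin{proof}
Take $\|\xi\|=1$ and put $\xi_k=dy_k(\xi)$, so that
\begin{equation}\label{lin}
\xi_{k+1}=p_k'(y_k)\xi_k-a_k\xi_{k-1}.
\end{equation}
Let $n\le\infty$ be the first index with $H_n(z)\in V^+$. The numbers $y_k$ with $k\le n$ are bounded in terms of $E$ alone. Hence $|\xi_k|\le C^k$ for $0\le k\le n$. Also $D_{k+1}G(z)\le C$ for these $k$: this follows from \eqref{size} if $n<\infty$, and $G(z)=0$ otherwise. This proves both estimates for $k\le n$.

Let $n<\infty$. By \eqref{size}, $|p_k'(y_k)|$ is comparable to $e^{(D_{k+1}-D_k)G(z)}$ for $k\ge n$. So (i) follows from \eqref{lin} by induction.

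Now let $\om(\xi)=0$. We claim that $|\xi_k|\le|\xi_{k-1}|$ for all $k\ge n$. If this fails at some index, then \eqref{lin} shows inductively that it fails at every later index $k$, and that
\[
\xi_{k+1}=d_ky_k^{d_k-1}\xi_k\,\big(1+O(1/|y_k|)\big).
\]
Consecutive terms of the non-zero sequence $\xi_k/(D_ky_k)$ then have ratio $1+O(1/|y_k|)$. Its limit is therefore non-zero, which contradicts \eqref{omega}.

The claim and \eqref{lin} give $|p_k'(y_k)\xi_k|\le C|\xi_{k-1}|$, that is,
\[
|\xi_k|\le Ce^{-(D_{k+1}-D_k)G(z)}|\xi_{k-1}|\qquad(k\ge n).
\]
Multiplying these inequalities, and using $|\xi_{n-1}|\le C^n$ and $D_nG(z)\le C$, we obtain (ii).
\end{proof}

\begin{lem}\label{mean}
Let $u\ge0$ be continuous on the ball $B(z_0,3r)$ and not identically zero on $B(z_0,r)$. There is $\eta>0$ with the following property. If $\theta\ge0$ and a holomorphic map $\Phi$ satisfies $\|\Phi\|\le Me^{-\theta u}$ on $B(z_0,3r)$, then $\|\Phi\|\le Me^{-\eta\theta}$ on $B(z_0,r)$.
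\end{lem}

\begin{proof}
For $z\in B(z_0,r)$, apply the sub-mean value inequality to $\log\|\Phi\|$ on $B(z,2r)$. This ball contains $B(z_0,r)$, so we may take for $\eta$ the integral of $u$ over $B(z_0,r)$ divided by the volume of a ball of radius $2r$.
\end{proof}

\begin{prop}\label{field}
Let $W\subset\C^2$ be a domain and $f:W\to\C^2$ a holomorphic map such that $u=G\circ f$ vanishes somewhere but not identically.
\begin{itemize}
\item[(i)] The set $W\cap\pa\{u>0\}$ lies in no proper analytic subset of $W$. In particular, this holds for $W\cap J^+$ whenever it is non-empty.
\item[(ii)] If $\xi:W\to\C^2$ is holomorphic and $\om_{f(z)}(\xi(z))=0$ whenever $u(z)>0$, then $\xi\equiv0$.
\end{itemize}
\end{prop}

\begin{proof}
The function $u$ is continuous, and pluriharmonic off $\pa\{u>0\}$. If (i) failed, the removable singularity theorem applied to $\pm u$ would make $u$ pluriharmonic on $W$. This is impossible, since $u$ is non-constant and attains its minimum.

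For (ii), let $z_0\in W\cap\pa\{u>0\}$. By Lemma \ref{deriv}(ii), for $z$ near $z_0$ and $k\ge2$,
\[
\|DH_k(f(z))\,\xi(z)\|\le C^ke^{-D_ku(z)}.
\]
By Lemma \ref{mean}, the left side is at most $C^ke^{-\eta D_k}$ at $z_0$. The orbit of $f(z_0)$ is bounded, so the inverse of $DH_k(f(z_0))$ has norm at most $C^k$. As $D_k\ge2^k$, it follows that $\xi(z_0)=0$. Now apply (i).
\end{proof}

\begin{cor}\label{nofol}
There is no bidisc of holomorphic coordinates $(z_1,z_2)$ that meets $J^+$ and on which $G$ is harmonic in $z_1$ for every $z_2$. Consequently, if an open set $W$ meets $J^+$, then $J^+\cap W$ is not a union of leaves of a holomorphic foliation of $W$.
\end{cor}

\begin{proof}
On such a bidisc, $\pa G/\pa z_1$ exists and is continuous by the Poisson formula, and $\pa^2G/\pa z_1\pa\bar z_1=0$. Positivity of $dd^cG$ gives $\pa^2G/\pa z_1\pa\bar z_2=0$ in the sense of distributions. Hence $\pa G/\pa z_1$ is holomorphic. It vanishes on $J^+$, where $G$ is minimal, and so it vanishes identically by Proposition \ref{field}(i). This contradicts Proposition \ref{field}(ii) with $f=\mathrm{id}$ and $\xi=\pa/\pa z_1$.

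For the second statement, take a flow box about a point of $J^+$ where the foliation is regular. Each plaque lies in $J^+$ or misses it, and in both cases $G$ is harmonic on the plaque.
\end{proof}

\section{Standard maps}

\noindent We begin with one half of Proposition \ref{conj}. The other half is proved in Section \ref{s:main}.

\begin{lem}\label{easy}
Let $P$ be a standard map. Then $d_k=d'_{k+s}$ for large $k$, the $\al_k$ take finitely many values, $G_F\circ P=\la(P)G_H$, and $P\circ H^M=F^N\circ P$ for some $M,N\ge1$ with $mM=m'N$.
\end{lem}

\begin{proof}
By \eqref{rel}, $d_k=d'_{k+s}$ and $\al_{k+1}=\al_k^{d_k}$. Therefore
\begin{equation}\label{root}
\al_k^{d_kd_{k+1}-1}=b_{k+s+1}/a_{k+1},
\end{equation}
which leaves finitely many possibilities for $\al_k$. The second coordinate of $F_{k+s}\circ P$ is $\al_ky_k$, and this gives the formula for $G_F\circ P$. Finally, choose large multiples $k<l$ of $mm'$ with $L_k=L_l$, and write $l-k=mM=m'N$. Then $H_l=H_k\circ H^M$ and $F_{l+s}=F_{k+s}\circ F^N$. By \eqref{std}, $P=F^{-N}\circ P\circ H^M$.
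\end{proof}

Call a sequence of numbers $c_k$ {\it tame} if $|c_k|\le C^k$ for large $k$, and {\it negligible} if $|c_k|^{1/k}\to0$. The tame sequences form a ring in which the negligible ones form an ideal. We write $\approx$ for equality up to a negligible sequence. The next lemma turns approximate solutions of \eqref{rel} into exact ones.

\begin{lem}\label{exact}
Suppose that $d_k=d'_{k+s}$ for large $k$, that $c_k$ and $1/c_k$ are tame, and that the coefficients of
\begin{equation}\label{Pi}
\Pi_k(x,y)=c_{k+1}\big(p_k(y)-a_kx\big)-\big(q_{k+s}(c_ky)-b_{k+s}c_{k-1}x\big)
\end{equation}
are negligible. Then there are $\al_k\in\C^*$ with $\al_k\approx c_k$ that satisfy \eqref{rel} for all large $k$.
\end{lem}

\begin{proof}
The coefficients of $y^{d_k}$ and of $x$ give $c_{k+1}\approx c_k^{d_k}$ and $a_kc_{k+1}\approx b_{k+s}c_{k-1}$. Put $n_k=d_kd_{k+1}-1$. Since $1/c_k$ is tame, we get $c_k^{n_k}\approx b_{k+s+1}/a_{k+1}$. Let $\al_k$ be a solution of \eqref{root} nearest to $c_k$. Then
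\[
|c_k-\al_k|^{n_k}\le|c_k^{n_k}-b_{k+s+1}/a_{k+1}|,
\]
and $n_k$ is bounded, so $\al_k\approx c_k$. Replace each $c_k$ by $\al_k$ in \eqref{Pi}. The coefficients remain negligible, but now they lie in a fixed finite set. Hence they vanish for large $k$.
\end{proof}

\section{Proof of Theorem \ref{local}}

\step{Step 1: $G_F\circ f=\la G$ on $W$, and $\Jac f\not\equiv0$.}
The function $u=G_F\circ f-\la G$ is pluriharmonic. Let $z\in J_H^+\cap W$. Then $G$ is not pluriharmonic near $z$, so neither is $G_F\circ f$, and therefore $G_F(f(z))=0$. Thus $u=0$ on $J_H^+\cap W$.

Suppose that $u\not\equiv0$. By Proposition \ref{field}(i), $\pa u\ne0$ at some point of $J_H^+\cap W$. On a coordinate bidisc about that point we may assume that $u=\re z_2$. The discs $z_2=\text{const}$ with $\re z_2\neq0$ miss $J_H^+$, so $G$ is harmonic on them. By continuity it is harmonic on the remaining discs too, contrary to Corollary \ref{nofol}. Hence $G_F\circ f=\la G$, and $f^*\om_F=\la\om$ on $W\cap U^+_H$.

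Some component $f_i$ of $f$ is non-constant. If $\Jac f\equiv0$, the field $\xi=(\pa_yf_i,-\pa_xf_i)$ satisfies $Df\,\xi=0$, and so $\om(\xi)=0$ on $W\cap U_H^+$. This contradicts Proposition \ref{field}(ii). By Proposition \ref{field}(i), we can now fix a point
\[
z_0\in J_H^+\cap W\quad\text{with}\quad\Jac f(z_0)\neq0.
\]

\step{Step 2: The main estimate.}
Write $F_j\circ f=(v_{j-1},v_j)$ and $A'_j=b_0\cdots b_{j-1}$, so that $\{v_{j-1},v_j\}=A'_j\Jac f$. Let $z$ lie in a ball $B(z_0,3r)\Subset W$. Choose a unitary basis $\xi^1,\xi^2$ at $z$, with $\om(\xi^1)=0$ if $G(z)>0$. By Step 1, Lemma \ref{deriv}(ii) applies both to $H$ and $\xi^1$, and to $F$ and $Df\,\xi^1$. Using Lemma \ref{deriv}(i) for the other vector, we find that
\begin{align*}
|\{y_k,v_j\}|&\le|dy_k(\xi^1)|\,|dv_j(\xi^2)|+|dy_k(\xi^2)|\,|dv_j(\xi^1)|\\
&\le C^{k+j}\Big(e^{-(D_{k+1}-\la D'_j)G(z)}+e^{-(\la D'_{j+1}-D_k)G(z)}\Big).
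\end{align*}
Suppose that the intervals $[D_k,D_{k+1}]$ and $[\la D_j',\la D'_{j+1}]$ meet, and let $\theta_{k,j}$ be the length of their intersection. Both $D_{k+1}-\la D_j'$ and $\la D'_{j+1}-D_k$ are at least $\theta_{k,j}$. Lemma \ref{mean} therefore gives
\begin{equation}\label{key}
|\{y_k,v_j\}|\le C^{k+j}e^{-\eta\theta_{k,j}}\quad\text{on }B(z_0,r).
\end{equation}
For such pairs of indices $j,k\ge1$ we also have $j\le Ck$ and $k\le Cj$.

\step{Step 3: There is $s\in\Z$ such that $D_k=\la D'_{k+s}$ for all large $k$.}
We claim that the distance from $D_k$ to the set $\{\la D_j':j\ge0\}$ is $o(D_k)$. Otherwise there are $\ep>0$ and infinitely many $k$, each with an index $j$, such that $\theta_{k-1,j}$ and $\theta_{k,j}$ are both at least $\ep D_k$. Evaluate the identity
\[
A_k\,dv_j=\{v_j,y_k\}\,dy_{k-1}+\{y_{k-1},v_j\}\,dy_k
\]
at $z_0$. By \eqref{key} and Lemma \ref{deriv}(i), $\|dv_j(z_0)\|\le C^ke^{-\eta\ep D_k}$. Since $\|dv_{j-1}(z_0)\|\le C^k$, a bound of the same form holds for $\{v_{j-1},v_j\}(z_0)=A_j'\Jac f(z_0)$. But this number has modulus at least $C^{-k}$, a contradiction.

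Because $\Jac f(z_0)\neq0$, the two sequences can be interchanged in this argument. Thus the distance from $\la D_j'$ to $\{D_k:k\ge0\}$ is $o(D_j')$. In each of the sequences $D_k$ and $\la D_j'$, consecutive terms have ratio at least $2$. Passing to the nearest term is therefore an increasing bijection between their tails, and $D_k/(\la D'_{k+s})\to1$ for some $s$. The bounded integers $d_k$ and $d'_{k+s}$ must then agree for large $k$. So the last ratio is eventually constant, and equal to $1$.

Put $\ti y_k=v_{k+s}$. Since $\theta_{k,k+s}=D_{k+1}-D_k\ge D_k$, we have, for large $k$,
\begin{equation}\label{small}
|\{y_k,\ti y_k\}|\le C^ke^{-\eta D_k}\quad\text{on }B(z_0,r).
\end{equation}

\step{Step 4: $\ti y_k$ is nearly a multiple of $y_k$.}
Call a sequence of holomorphic germs $\varphi_k$ {\it tame} (respectively {\it negligible}) if, for some $C$ and all large $k$, the germ $\varphi_k$ is defined on the ball of radius $C^{-k}$ about its base point, and the suprema of $|\varphi_k|$ on these balls are tame (respectively negligible). Again we obtain a ring and an ideal. Since $C$ may be enlarged, Cauchy's estimates show that both are closed under differentiation.

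The orbit $z_k=H_k(z_0)$ is bounded. So there is $\Lambda>1$ such that $H_k$ is $\Lambda^k$-Lipschitz on $B(z_0,\Lambda^{-k})$ and $H_k^{-1}$ is $\Lambda^k$-Lipschitz on $B(z_k,\Lambda^{-k})$. It follows that the germs $y_k$ at $z_0$ are tame. It also follows that tameness and negligibility are unaffected when the $k$-th germ at $z_0$ is written in the coordinates $(y_{k-1},y_k)$, or in the coordinates $(y_k,y_{k+1})$. The same Lipschitz bounds hold for $F_j$ at $f(z_0)\in K_F^+$, so the germs $\ti y_k$ are tame.

In the coordinates $(y_{k-1},y_k)$, the derivative of $\ti y_k$ in the first variable is $\{\ti y_k,y_k\}/A_k$. It is negligible by \eqref{small}. Freezing the first variable at its value at $z_0$, we get tame germs $\chi_k$ of one variable with $\ti y_k\approx\chi_k(y_k)$. The recurrence for $\ti y_k$ becomes
\begin{equation}\label{chi}
\chi_{k+1}\big(p_k(y)-a_kx\big)\approx q_{k+s}\big(\chi_k(y)\big)-b_{k+s}\chi_{k-1}(x),
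\end{equation}
where $(x,y)$ stands for $(y_{k-1},y_k)$. The operator $\pa_x\pa_y$ annihilates the right side, so
\[
p_k'(y_k)\,\chi_{k+1}''(y_{k+1})\approx0.
\]
Now take $(y_k,y_{k+1})$ as coordinates and differentiate $d_k-1$ times in $y_k$. This gives $\chi_{k+1}''\approx0$. Hence $\chi_k(y)\approx c_ky+t_k$ for tame constants $c_k$ and $t_k$. Moreover,
\[
c_{k-1}c_kA_k\approx\{\ti y_{k-1},\ti y_k\}(z_0)=A'_{k+s}\Jac f(z_0),
\]
so $1/c_k$ is tame.

Substitute these affine functions in \eqref{chi}. The difference of the two sides is a polynomial of bounded degree whose germ at $z_k$ is negligible. As the points $z_k$ are bounded, its coefficients are negligible. By the normalization in \eqref{henon}, the coefficient of $y^{d_k-1}$ is $-d_kc_k^{d_k-1}t_k$. Thus $t_k\approx0$, and the coefficients of the polynomial \eqref{Pi} are negligible. Lemma \ref{exact} provides a standard map $P$, with constants $\al_k$, such that $\ti y_k\approx\al_ky_k$.

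\step{Step 5: $f=P$.}
By \eqref{std}, the germs
\[
F_{k+s}\circ f-F_{k+s}\circ P=(\ti y_{k-1}-\al_{k-1}y_{k-1},\ \ti y_k-\al_ky_k)
\]
are negligible. So for a large $C$ and all large $k$, both $F_{k+s}\circ f$ and $F_{k+s}\circ P$ map $B(z_0,C^{-k})$ into the ball of radius $\Lambda^{-(k+s)}$ about $F_{k+s}(f(z_0))$. On that ball $F_{k+s}^{-1}$ is $\Lambda^{k+s}$-Lipschitz. Hence the constant sequence of germs $f-P$ is negligible. Each of its Taylor coefficients is a constant negligible sequence, and is therefore zero. Since $W$ is connected, $f=P$ on $W$. Finally, $\la(P)=\la$ by Step 3. \qed

\section{Construction of the universal covering of $U^+$}\label{s:cover}

\noindent The construction in this section is that of Hubbard--Oberste-Vorth \cite{HOV}; see also \cite[Chapter 7]{MNTU} and \cite{BRT, BPV, BV}. We carry it out one factor at a time, because we shall need the error terms at each intermediate step.

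On $V^+$, define the B\"ottcher function $\phi_k$ by
\[
\phi_k\circ H_k=y_k\prod_{l\ge k}\big(y_{l+1}/y_l^{d_l}\big)^{D_k/D_{l+1}},
\]
with principal branches. The functions $\z_k=\phi_k\circ H_k$ satisfy $\z_{k+1}=\z_k^{d_k}$, $\log|\z_k|=D_kG$ and $d\z_k/\z_k=D_k\om$. As $p_k$ has no term of degree $d_k-1$,
\[
\phi_k(x,y)=y+O\big((1+|x|)/|y|\big).
\]
Take $R_1$ large and put $\mathcal T=\{(x,\z):|\z|>R_1,\ |x|<|\z|/2\}$. By Rouch\'e's theorem, if $|\z|>R_1/2$ and $|x|<3|\z|/4$, the equation $\phi_k(x,y)=\z$ has a unique solution $y=Y_k(x,\z)$. Using Cauchy's estimate, we get on $\mathcal T$
\begin{equation}\label{Y}
Y_k=\z+O\Big(\frac{1+|x|}{|\z|}\Big),\qquad \z\,\pa_\z Y_k=\z+O\Big(\frac{1+|x|}{|\z|}\Big).
\end{equation}
The open sets $U_k=\{z\in H_k^{-1}(V^+):(y_{k-1},\z_k)\in\mathcal T\}$ increase to $U^+$, and $(y_{k-1},\z_k)$ maps $U_k$ biholomorphically onto $\mathcal T$.

Put $\rho_k=D_k/A_k$ and
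\[
Z_k^0(x,\z)=\int_0^x\z\,\pa_\z Y_k(t,\z)\,dt,\qquad \sigma_k^0=\rho_kZ^0_k(y_{k-1},\z_k).
\]
By \eqref{rec}, $d\sigma_k^0\wedge\om=dx\wedge dy$ on $U_k$, which says that $X\sigma_k^0=1$. Hence $\sigma^0_{k+1}-\sigma^0_k$ is constant on the discs $\z_k=\text{const}$ in $U_k$. Evaluating at $y_{k-1}=0$, we see that it equals $\rho_{k+1}Q_k^0(\z_k)$, where
\[
Q_k^0(\z)=Z_{k+1}^0\big(Y_k(0,\z),\z^{d_k}\big)=\z^{d_k+1}+O(|\z|^{d_k-1}).
\]
Write $Q_k^0=Q_k+Q_k^-$, with $Q_k$ a polynomial and $Q_k^-=O(1/|\z|)$. These functions depend periodically on $k$. Set
\[
Z_k(x,\z)=Z_k^0(x,\z)+\sum_{l\ge k}\frac{\rho_{l+1}}{\rho_k}\,Q_l^-\big(\z^{D_l/D_k}\big),\qquad\sigma_k=\rho_kZ_k(y_{k-1},\z_k).
\]
The series is $O(1/|\z|)$. Therefore $X\sigma_k=1$, and
\begin{equation}\label{Z}
Z_k(x,\z)=x\z+O\Big(\frac{(1+|x|)^2}{|\z|}\Big),\qquad \sigma_{k+1}=\sigma_k+\rho_{k+1}Q_k(\z_k)\ \text{ on }U_k .
\end{equation}
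Enlarge $R_1$ if necessary. Since $\pa_xZ_k=\z+O(1)$, the pair $(\sigma_k,\z_k)$ is a system of coordinates on $U_k$. By Rouch\'e's theorem, its range contains
\begin{equation}\label{range}
\{(\sigma,\z):|\z|>R_1,\ |\sigma|<|\rho_k||\z|^2/4\}.
\end{equation}
Finally, put
\[
S_k(w)=\sum_{l=0}^{k-1}\rho_{l+1}Q_l(e^{D_lw}).
\]

\begin{prop}\label{cover}
There is a holomorphic covering map
\[
\Theta:\C\times\{\re w>0\}\to U^+
\]
with the following properties.
\begin{itemize}
\item[(i)] If $z\in U_k$ has coordinates $\sigma_k=\sigma+S_k(w)$ and $\z_k=e^{D_kw}$, then $z=\Theta(\sigma,w)$.
\item[(ii)] $G\circ\Theta=\re w$, and $\Theta$ carries $\pa/\pa\sigma$ to $X$.
\item[(iii)] The deck transformations are the maps
\[
\delta_T(\sigma,w)=\big(\sigma+S_k(w)-S_k(w+T),\ w+T\big),\qquad T\in2\pi i\,\Z[1/d],
\]
where $k$ is any index with $D_kT\in2\pi i\Z$.
\end{itemize}
\end{prop}

\begin{proof}
We have $|S_k(w)|\le C^k|e^{D_kw}|^{3/2}$. So $(\sigma+S_k(w),e^{D_kw})$ lies in the set \eqref{range} for large $k$, locally uniformly in $(\sigma,w)$. By \eqref{Z}, a point that has these coordinates for one $k$ has them for all larger $k$. Thus (i) defines a surjective local biholomorphism, and (ii) holds.

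Two points $(\sigma,w)$ and $(\sigma^*,w^*)$ have the same image exactly when $D_k(w^*-w)\in2\pi i\Z$ and $\sigma+S_k(w)=\sigma^*+S_k(w^*)$ for large $k$. So the fibres of $\Theta$ are the orbits of the group $\{\delta_T\}$, which acts freely. The translates of an open set on which $\Theta$ is injective are then disjoint, and $\Theta$ is a covering.
\end{proof}

In particular, each $\Om_I$ is connected. So is $\Om_c$, since each of its components meets $\Om_c'$. The flow of $X$ is $\tau_t(\Theta(\sigma,w))=\Theta(\sigma+t,w)$, and $\tau_t$ has no fixed point when $t\ne0$. Since $\Z[1/d]$ is dense in $\mathbb R$, we also obtain the following.

\begin{cor}\label{dense}
If $u$ is continuous on $\Om_I$ and $u\circ\Theta$ does not depend on $\sigma$, then $u$ is a function of $G$. If $u$ is moreover holomorphic, it is constant.
\end{cor}

\section{Proof of Theorem \ref{main} and Proposition \ref{conj}}\label{s:main}

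\begin{proof}[Proof of Theorem \ref{main}]
We start, as in \cite{BPV}, with Liouville's theorem on the leaves. The function $u=G_F\circ f$ is bounded and plurisubharmonic, so $u\circ\Theta$ does not depend on $\sigma$. By Corollary \ref{dense}, $u=\chi(G)$ on $\Om_c'$ for a continuous function $\chi\ge0$ on $(0,c)$. Since $u$ is pluriharmonic where it is positive, $\chi$ is locally affine where it is positive.

The set $\{G<t\}$ meets each line $x=\text{const}$ in a bounded set. The maximum principle on these lines gives
\begin{equation}\label{max}
u\le\chi(t)\quad\text{on }\{G\le t\},\qquad0<t<c.
\end{equation}
Thus $\chi$ is non-decreasing. If $\chi$ is constant, then $u$ attains its maximum on $\Om_c$ and is constant. Otherwise $\chi(t)=\max(0,\la t+\mu)$ with $\la>0$ and $\la c+\mu>0$. We show that $\mu=0$.

Suppose that $\mu>0$. Then $u=\mu$ on $J_H^+$, so $u$ is pluriharmonic on a ball $W$ centred on $J_H^+$. The field $\xi=(\pa_yu,-\pa_xu)$ is holomorphic on $W$ and equals $\la X/2\neq0$ on $W\cap U_H^+$. As $\om(X)=0$, this contradicts Proposition \ref{field}(ii).

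Suppose that $\mu<0$. Then $u$ vanishes somewhere on $\Om_c'$, but not identically. Where $u>0$, the holomorphic map $\xi=Df\,X$ satisfies $\om_F(\xi)=\la\om(X)=0$. Proposition \ref{field}(ii), applied to $F$ with $W=\Om_c'$, gives $Df\,X\equiv0$. By Corollary \ref{dense}, $f$ is constant, a contradiction.

Hence $\mu=0$, and \eqref{max} shows that $u=0$ on $K_H^+$. So $G_F\circ f=\la G$ on all of $\Om_c$, and $\la c\le c'$. Theorem \ref{local} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{conj}]
By Lemma \ref{easy}, it remains to consider a polynomial automorphism $P$ with $P\circ H^M=F^N\circ P$. Comparing the growth of the degrees of iterates gives $d^M=(d')^N$. Therefore
\[
G_F\circ P=\lim_{n\to\infty}d^{-Mn}\log^+\|P\circ H^{Mn}\|\le(\deg P)\,G_H.
\]
Thus $P$ maps $\Om_1(H)$ into $\Om_{\deg P}(F)$. Since $P^{-1}(K_F^+)=K_H^+$, the function $G_F\circ P$ is not constant on $\Om_1(H)$. By Theorem \ref{main}, $P$ is standard.
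\end{proof}

\section{Proof of Theorem \ref{shell}}

\noindent The maps in the statement are clearly biholomorphisms. Conversely, let $f:\Om_I(H)\to\Om_{I'}(F)$ be a biholomorphism. We write $\Theta'$, $\delta'_T$, $S_j'$, $\rho_j'$, $Z_j'$, $U_j'$ for the objects of Section \ref{s:cover} attached to $F$. The first step, in which a lift of $f$ is compared with the deck transformations, follows \cite{Bo, BPV}.

\step{Step 1: The form of a lift.}
Lift $f$ to a biholomorphism
\[
\hat f:\C\times\{\re w\in I\}\to\C\times\{\re w\in I'\}.
\]
Its second component has positive real part, so it does not depend on $\sigma$. By Corollary \ref{dense} applied to $G_F\circ f$, the real part of this component depends only on $\re w$. The first component is injective and entire in $\sigma$, and hence affine in $\sigma$. Thus
\[
\hat f(\sigma,w)=\big(\beta(w)\sigma+\gamma(w),\ \la w+\nu\big),\qquad\la\in\mathbb R\setminus\{0\}.
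\]
Since $Df\,X_H=\beta X_F$, the function $\beta$ descends to $\Om_I(H)$. By Corollary \ref{dense} it is a non-zero constant.

The map $\hat f$ conjugates one deck group onto the other, so $\la\Z[1/d]=\Z[1/d']$. The group $\Z[1/d]$ is divisible by a prime exactly when that prime divides $d$. Hence $d$ and $d'$ have the same prime factors, and $\la$ is a unit of the ring $\Z[1/d]=\Z[1/d']$. Put
\[
\Gamma_{k,j}(w)=\gamma(w)+S_j'(\la w+\nu)-\beta S_k(w).
\]
The relation $\hat f\circ\delta_T=\delta'_{\la T}\circ\hat f$ says that
\begin{equation}\label{per}
\Gamma_{k,j}(w+T)=\Gamma_{k,j}(w)\quad\text{whenever }D_kT,\ \la D_j'T\in2\pi i\Z.
\end{equation}

\step{Step 2: $\la>0$ and $\re\nu=0$.}
Choose an integer $M\ge1$ with $\la M\in\Z$. By \eqref{per} with $k=j=0$, the function $\gamma$ has period $2\pi iM$. So
\[
\gamma(w)=\sum_{N\in\frac1M\Z}\gamma_Ne^{Nw}.
\]
Fix $t\in I$. The series converges absolutely on $\re w=t$. In particular, $\gamma_N=O(e^{-Nt})$ as $N\to+\infty$.

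Recall that $Q_l$ is monic of degree $d_l+1$ and has no term of degree $d_l$. The non-zero frequencies of $Q_l(e^{D_lw})$ are therefore $N_l=D_l+D_{l+1}$ and some of the numbers $nD_l$ with $1\le n<d_l$. All of them are divisible by $D_l$ and none by $D_{l+1}$. So different values of $l$ contribute different non-zero frequencies.

For $N\ne0$, let $\hat S(N)$ be the coefficient of $e^{Nw}$ in $S_k$ for large $k$, and define $\hat S'(N)$ and $N_l'$ similarly. Then $\hat S(N_l)=\rho_{l+1}\ne0$. Every non-zero $\hat S(N)$ is $\rho_{l+1}$ times one of finitely many numbers, for some $l$ with $2^l\le N$. Hence
\begin{equation}\label{poly}
N^{-C}\le|\hat S(N)|\le N^C\quad\text{if }N\ge2\text{ and }\hat S(N)\ne0,
\end{equation}
and likewise for $\hat S'$.

Given $N\neq0$, choose $T\in2\pi i\Z[1/d]$ with $e^{NT}\ne1$. By \eqref{per}, the frequency $N$ does not occur in $\Gamma_{k,j}$ for large $k$ and $j$. That is,
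\begin{equation}\label{four}
\gamma_N=\beta\hat S(N)-e^{\nu N/\la}\hat S'(N/\la)\qquad(N\ne0).
\end{equation}
Let $N\to+\infty$. If $\la<0$, the last term is zero. If $\la>0$ and $\re\nu<0$, it decays exponentially. In either case $\hat S(N_l)$ decays exponentially in $N_l$, contrary to \eqref{poly}. If $\la>0$ and $\re\nu>0$, the last term grows exponentially along $N=\la N_l'$, which is also contrary to \eqref{poly}. Hence $\la>0$ and $\re\nu=0$, so that $G_F\circ f=\la G$ and $I'=\la I$. Now \eqref{poly} and \eqref{four} show that, for large $N$,
\begin{equation}\label{supp}
\hat S(N)\ne0\iff\hat S'(N/\la)\neq0.
\end{equation}

\step{Step 3: There is $s\in\Z$ such that $D_k=\la D'_{k+s}$ for all large $k$.}
For a large real number $x$, consider the subgroup of $\mathbb Q$ generated by $\{N>x:\hat S(N)\ne0\}$. If $N_{k-1}\le x<N_k$, it equals $nD_k\Z$ for a positive integer $n$ that divides
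\[
N_l/D_k=d_k\cdots d_{l-1}(d_l+1)\quad\text{for all }l\ge k.
\]
Given a prime factor of $d$, take the first $l\ge k$ for which it divides $d_l$. Then it does not divide $N_l/D_k$. Thus $n$ is prime to $d$.

By \eqref{supp}, the same subgroup equals $n'\la D_j'\Z$, where $\la N'_{j-1}\le x<\la N_j'$ and $n'\ge1$ is prime to $d$. So $n'/n=D_k/(\la D_j')$ is a unit of $\Z[1/d]$, which forces $n=n'$ and $D_k=\la D_j'$. All large $k$ and all large $j$ occur as $x$ varies. This proves the assertion, and shows that $d_k=d'_{k+s}$ for large $k$.

\step{Step 4: Construction of $P$.}
Let $k$ be large. By \eqref{per}, the frequencies of $\Gamma_k=\Gamma_{k,k+s}$ lie in $D_k\Z$. Neither $S_k(w)$ nor $S'_{k+s}(\la w+\nu)$ has a non-zero frequency in $D_k\Z$, and their constant terms are $O(C^k)$. So $\Gamma_k$ is a constant of size $O(C^k)$ plus a part of the Fourier series of $\gamma$. Consequently
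\[
|\Gamma_k(w)|\le C^k\quad\text{for }\re w=t.
\]

Put $r_k=e^{D_kt}$, so that $r_{k+1}=r_k^{d_k}$, and let
\[
\Delta_k=\{z\in U_k:|\z_k|=r_k,\ |y_{k-1}|\le2r_k^{1/2}\}\subset\{G=t\}.
\]
By \eqref{Y}, $\Delta_k\subset\Delta_{k+1}$. Let $z\in\Delta_k$, write $z=\Theta(\sigma,w)$ as in Proposition \ref{cover}(i), and let $(\sigma',w')=\hat f(\sigma,w)$. Then
\[
\sigma'+S'_{k+s}(w')=\beta\sigma_k(z)+\Gamma_k(w),\qquad e^{D'_{k+s}w'}=\ep_k\z_k(z),
\]
where $\ep_k=e^{D'_{k+s}\nu}$ has modulus $1$. The first quantity is $O(C^kr_k^{3/2})$. By \eqref{range} these are the coordinates of a point of $U'_{k+s}$, and by Proposition \ref{cover}(i) that point is $f(z)$. Writing $F_{k+s}\circ f=(\ti y_{k-1},\ti y_k)$, we have therefore
\[
\rho'_{k+s}Z'_{k+s}(\ti y_{k-1},\ep_k\z_k)=\beta\rho_kZ_k(y_{k-1},\z_k)+O(C^k)\quad\text{on }\Delta_k.
\]
On $\mathcal T$ the error term in \eqref{Z} is $O(1+|x|)$, so this relation first gives $|\ti y_{k-1}|\le C^kr_k^{1/2}$. The error terms from \eqref{Z} are then $O(C^k)$ on both sides, and we get
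\begin{equation}\label{near}
\ti y_{k-1}=c_{k-1}y_{k-1}+O(C^k/r_k)\ \text{ on }\Delta_k,\qquad c_{k-1}=\frac{\beta\rho_k}{\ep_k\rho'_{k+s}}.
\end{equation}
Both $c_k$ and $1/c_k$ are tame.

On $\Delta_k$, we may use \eqref{near} with each of the indices $k$, $k+1$ and $k+2$. The error in $\ti y_k$ is $O(C^kr_k^{-d_k})$ and $|y_k|\le2r_k$. Hence
\[
q_{k+s}(\ti y_k)=q_{k+s}(c_ky_k)+O(C^k/r_k).
\]
The recurrence $\ti y_{k+1}=q_{k+s}(\ti y_k)-b_{k+s}\ti y_{k-1}$ now shows that the polynomial $\Pi_k$ of \eqref{Pi} is $O(C^k/r_k)$ on $H_k(\Delta_k)$. For each $|x|\le1$, this set contains the closed curve $\{(x,Y_k(x,\z)):|\z|=r_k\}$, which winds once around the disc $\{x\}\times\{|y|\le1\}$. By the maximum principle, $\Pi_k=O(C^k/r_k)$ on the unit bidisc. So its coefficients are negligible. Lemma \ref{exact} provides a standard map $P$ with $\la(P)=\la$ and with constants $\al_k\approx c_k$.

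\step{Step 5: $f=P\circ\tau_{t_0}$ for some $t_0\in\C$.}
On $\Delta_k$ we have $y_k=\z_k+O(1)$ and $\ti y_k=\ep_k\z_k+O(1)$ by \eqref{Y}. Together with \eqref{near}, this gives $\ep_k\approx c_k\approx\al_k$.

The map $P$ is also a biholomorphism $\Om_I(H)\to\Om_{I'}(F)$, with the same $\la$ and $s$. Denote its data by $\beta^*,\gamma^*,\nu^*,\ep_k^*,c_k^*$. For $P$ we have $\ti y_k=\al_ky_k$, so in the same way $\ep_k^*\approx c_k^*\approx\al_k$. Thus
\[
\frac{\beta}{\beta^*}=\frac{c_{k-1}\ep_k}{c^*_{k-1}\ep_k^*}\to1,
\]
and $\beta=\beta^*$. Next, the unimodular numbers $\eta_k=\ep_k/\ep_k^*$ tend to $1$ and satisfy $\eta_{k+1}=\eta_k^{d_k}$. For large $k$ this gives $|\arg\eta_{k+1}|\ge2|\arg\eta_k|$, so $\eta_k=1$. In other words, $\nu-\nu^*\in2\pi i\Z[1/d']$.

After composing the lift $\hat P$ with a deck transformation, we may assume that $\nu=\nu^*$. Then $\gamma-\gamma^*$ is constant by \eqref{four}. Hence $\hat f(\sigma,w)=\hat P(\sigma+t_0,w)$ for some $t_0\in\C$, and $f=P\circ\tau_{t_0}$. \qed

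\section{Proof of Corollaries \ref{aut} and \ref{class}}

\begin{proof}[Proof of Corollary \ref{aut}]
By Lemma \ref{easy} and Theorem \ref{local}, $\mathcal C(H,H)$ is the group of polynomial automorphisms that multiply $G$ by a constant, and $\la$ is a homomorphism on it. By Theorem \ref{main}, $\Aut(\Om_c)=\ker\la$.

Let $P\in\ker\la$. Then $s=0$, and $P$ commutes with some $H^M$. The sequence $H_k\circ P\circ H_k^{-1}$ is thus periodic. It consists of diagonal linear maps for large $k$, and hence for all $k\ge0$. So we may assume that \eqref{rel} holds for all $k\ge0$ and that $P=L_0$. With $\al=\al_0$, the relations \eqref{rel} amount to the following conditions for $k\ge0$:
\[
\al_k=\al^{D_k},\qquad\al_{k+1}=\al_{k-1},\qquad\al_k^i=1\ \text{ if $y^{d_k-i}$ occurs in $p_k$}.
\]
They imply that $\al_{-1}=\al^{d_0}$ and $\al^\kappa=1$. Conversely, if $\al^\kappa=1$, then $\al^{D_{2m}}=\al$. The sequence $\al^{D_k}$ then has period $2m$, and all the conditions hold with $\al_{-1}=\al^{d_0}$. This determines $\Aut(\Om_c)$.

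For any $P\in\mathcal C(H,H)$, multiplying the equations $\la(P)=D_k/D_{k+s}$ for $m$ consecutive values of $k$ gives $\la(P)^m=d^{-s}$. As $\la(H)=d$, the image of $\la$ is infinite cyclic. Hence $\mathcal C(H,H)\cong\Z_\kappa\rtimes\Z$.

Each such $P$ has constant Jacobian and satisfies $P^*\om=\la(P)\om$. It therefore carries $X$ to a constant multiple of itself, and normalizes the flow. If $\tau_t\in\mathcal C(H,H)$, then $\tau_t\in\ker\la$ has finite order, so $t=0$. The formulas for $\Aut(\Om_c')$ and $\Aut(U^+)$ now follow from Theorem \ref{shell}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{class}]
Condition (iv) implies the other three, and (i) implies (ii). Theorem \ref{main} shows that (ii) implies (iv), and Theorem \ref{shell} shows that (iii) implies (iv). The last statement follows from Theorem \ref{shell} with $I=I'=(0,\infty)$ and Proposition \ref{conj}.
\end{proof}

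\begin{rem}
The proof of Theorem \ref{local} uses the hypothesis on the Green currents. We have not settled whether the conclusion holds for a local biholomorphism that is only assumed to carry $J_H^+$ onto $J_F^+$ as sets.
\end{rem}

\begin{exam}
Let $H=(y,y^2+u-ax)$ and $F=(y,y^2+v-bx)$, and suppose that \eqref{rel} has a solution. Then $\al_{k+1}=\al_k^2$, $\al_k^3=b/a$ and $\al_ku=v$ for large $k$. The first two relations give $(b/a)^2=b/a$, so $a=b$. If $u\ne0$, then $\al_k$ is eventually constant and hence equal to $1$. Thus $u=v$ in every case. Consequently $\Om_c(H)\cong\Om_{c'}(F)$ if and only if $H=F$ and $c'/c\in2^{\Z}$. The biholomorphism classes of these Short $\C^2$'s are parametrized by $\C^*\times\C\times(\mathbb R_{>0}/2^{\Z})$.
\end{exam}

\end{document}
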